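\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\renewcommand{\H}{\mathbb H}
\newcommand{\z}{\mathfrak z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
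\newcommand{\bk}{\mathbf k}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{The transcendence of zeros of Hecke eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

The following theorem of Kohnen \cite{Kohnen} settles the arithmetic nature of the zeros of the Eisenstein series $E_k$ for $\SL_2(\Z)$. Throughout, $\rho:=e^{2\pi i/3}$, $q:=e^{2\pi iz}$, $\Delta$ is the normalized cusp form of weight $12$, and $j:=E_4^3/\Delta$.

\begin{theorem}[Kohnen \cite{Kohnen}]\label{thm:Kohnen}
For even $k\ge4$, every zero of $E_k$ in $\H$ that is not equivalent to $i$ or $\rho$ is transcendental.
\end{theorem}

A \emph{CM point} is a root $\z\in\H$ of a primitive integral quadratic polynomial. The \emph{discriminant} $D$ of $\z$ is that of the polynomial. We have $D=c^2d_K$, where $d_K$ is the discriminant of $K:=\Q(\z)$, and $c$ is the \emph{conductor} of $\z$. If a modular form $f\neq0$ has algebraic Fourier coefficients, then $j$ is algebraic at its zeros. By a theorem of Schneider \cite{Schneider}, each zero is therefore either a CM point or transcendental.

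Rohrlich's formula \cite{Rohrlich} and its extension by Bringmann and Kane \cite{BK} evaluate inner products against $\log|f|$ as sums over the divisor of $f$. The latter paper does so by factoring $f$ into powers of the prime forms $\Delta(z)(j(z)-j(\z))$. In this language, Theorem \ref{thm:Kohnen} says that $E_k$ has no prime factor attached to a non-elliptic CM point. Its proof, like those of its later variants \cite{GunSaha}, depends on the zeros lying on prescribed arcs. This approach is not available for cuspidal Hecke eigenforms, whose zeros equidistribute as the weight grows \cite{HS,Rudnick}.

We show that Theorem \ref{thm:Kohnen} nevertheless holds for cusp forms, up to a finite set of exceptions which does not depend on the weight. By a \emph{newform of level $N$} we mean a normalized newform $f=\sum_{n\ge1}a_f(n)q^n$ on $\Gamma_0(N)$ with trivial character. Its coefficients generate a totally real number field $K_f$.

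\begin{theorem}\label{thm:trans}
For every $N$ there is an effectively computable finite set of $\Gamma_0(N)$-orbits in $\H$ outside of which all zeros of all newforms of level $N$, of all weights, are transcendental.
\end{theorem}

The value $f(\z)$ is essentially the first coefficient of the \emph{elliptic expansion}
\[
f(z)=(z-\overline\z)^{-k}\sum_{m\ge0}c_{f,\z}(m)\left(\frac{z-\z}{z-\overline\z}\right)^m,
\]
where $k$ is the weight of $f$. As an analogue of Lehmer's conjecture, O'Sullivan and Risager \cite{OR} proved for $f=\Delta$ and nine CM points $\z$ that these coefficients vanish only when symmetry forces them to. We deduce Theorem \ref{thm:trans} from a result of this kind which is uniform in $k$ and $m$.

\begin{theorem}\label{thm:elliptic}
For every $\varepsilon>0$ there is an effectively computable constant $C_\varepsilon$ with the following property. If $f$ is a newform of level $N$ and any weight, and $\z$ is a CM point of discriminant $D$ with $|D|>C_\varepsilon N^{2+\varepsilon}$, then $c_{f,\z}(m)\ne0$ for all $m\ge0$.
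\end{theorem}

\begin{remark}
The last step of the proof of Theorem \ref{thm:elliptic}, and hence of Theorem \ref{thm:trans}, uses the recent result that no Dirichlet $L$-function vanishes in $\operatorname{Re}(s)>\frac78$ (see the preprints \cite{OpenAI,Liu}). Nothing else in this paper depends on that result. In particular, Theorem \ref{thm:level1} and Corollary \ref{cor:L} below do not.
\end{remark}

In level one we can say much more about the exceptional set. A positive integer $n$ is \emph{idoneal} if every genus of discriminant $-4n$ consists of a single class.

\begin{theorem}\label{thm:level1}
Let $f$ be a normalized cuspidal Hecke eigenform for $\SL_2(\Z)$ of any weight.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\ord_\rho(f)\le2$ and $\ord_i(f)\le1$. Thus both orders are the least that the weight allows.
\item The form $f$ does not vanish at any CM point of odd discriminant $D<-3$.
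\item Let $K$ be an imaginary quadratic field. Up to equivalence, $f$ has at most one zero $\z\in K$ of odd conductor and discriminant $D<-4$. If there is one, then $j(\z)\in K_f$ and $D=-4n$ with $n$ idoneal.
\end{enumerate}
\end{theorem}

\begin{remark}
Euler's list of $65$ idoneal numbers is complete, except possibly for the contribution of one further field \cite{Weinberger}. By Lemma \ref{lem:small} below, the only members of this list that can occur in (3) are
\begin{gather*}
10,\ 13,\ 22,\ 30,\ 33,\ 37,\ 42,\ 57,\ 58,\ 70,\ 78,\ 85,\ 93,\ 102,\ 105,\ 130,\\
133,\ 165,\ 177,\ 190,\ 210,\ 253,\ 273,\ 330,\ 345,\ 357,\ 385,\ 462,\ 1365.
\end{gather*}
We expect that eigenforms of level one have no non-elliptic CM zeros at all, but we do not prove this. What remains open are the idoneal cases in (3) and the finitely many discriminants of even conductor not covered by Theorem \ref{thm:elliptic}.
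\end{remark}

Values at CM points are tied to central values of Rankin--Selberg $L$-functions by Waldspurger's theorem \cite{Waldspurger}. Here Theorem \ref{thm:level1} yields a statement without any exceptions.

\begin{corollary}\label{cor:L}
Let $f$ be a cuspidal Hecke eigenform for $\SL_2(\Z)$ of weight $k$, and let $K$ be an imaginary quadratic field whose number of units divides $k$. Then there is a Hecke character $\chi$ of $K$ of conductor one, with $\chi((\alpha))=(\alpha/|\alpha|)^k$, such that
\[
L\left(\tfrac12,f\times\chi\right)\ne0.
\]
\end{corollary}

\begin{remark}
The condition on the units only ensures that such characters exist, and $\chi$ is unique if $K$ has class number one. Analytic methods give nonvanishing of this type for a fixed form and large $|d_K|$; see Michel and Venkatesh \cite{MV}. For the central values of $f$ itself and of certain quadratic twists, nonvanishing in all admissible weights was recently obtained by Jin \cite{Jin} and Xue \cite{Xue}, who reduce half-integral weight forms modulo $2$.
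\end{remark}

We prove Theorem \ref{thm:elliptic} by reducing modulo a small prime that splits in $K$. This combines Katz's comparison of complex and $p$-adic derivatives \cite{Katz} with the finiteness of the number of systems of Hecke eigenvalues modulo $p$, due to Serre, Tate, and Jochnowitz \cite{Jochnowitz,SerreLetters}. Congruences modulo small primes are also the tool in \cite{OR}. A finiteness theorem uniform in the weight, for the vanishing of a Fourier coefficient, was proved by other methods by Calegari and Sardari \cite{CS}.

Theorem \ref{thm:level1} requires a different idea. If $2$ does not split in $K$, then $\z$ has supersingular reduction at $2$, and we expand $f$ in a $2$-adic coordinate around $\z$. We show that the Hecke operator $T_3$ or its square, suitably normalized, reduces to a differential operator with constant coefficients that does not depend on the weight. Its eigenfunctions turn out to have very few zeros. The setting is classical: the link between supersingular points and quaternionic Hecke operators is due to Serre \cite{SerreLetters} and was developed $p$-adically by Howe \cite{Howe}, our coordinate is a local form of the Gross--Hopkins period map \cite{GH}, and endomorphisms of canonical lifts were applied to singular moduli by Gross and Zagier \cite{GZ}.

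Section \ref{sec:prelim} collects facts about CM points and modular forms modulo $p$. We construct the $2$-adic expansions in Section \ref{sec:construction} and compute the action of $T_3$ on them in Section \ref{sec:Hecke}. Theorems \ref{thm:trans} and \ref{thm:elliptic} are proved in Section \ref{sec:ordinary}, and Theorem \ref{thm:level1} and Corollary \ref{cor:L} in Section \ref{sec:supersingular}.

\section{CM points and modular forms modulo $p$}\label{sec:prelim}

We view $\overline\Q$ as a subfield of $\C$ and fix an embedding $\overline\Q\to\C_p$ for each prime $p$. A tilde denotes reduction modulo the maximal ideal.

\subsection{Conjugates of CM points}
Let $\Cl(D)$ be the class group of discriminant $D$, and let $h^+(D):=|\Cl(D)^2|$ be the number of classes in a genus.

\begin{lemma}\label{lem:conj}
If $\z$ is a CM point of discriminant $D$ and $F$ is a totally real number field, then $j(\z)$ has at least $h^+(D)$ conjugates over $F$.
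\end{lemma}

\begin{proof}
We may replace $F$ by its Galois closure. Let $L$ be the ring class field of discriminant $D$. The group $\Gal(L/K)\cong\Cl(D)$ permutes the conjugates of $j(\z)$ simply transitively, and complex conjugation $\iota$ acts on this group by inversion. The image of $\Gal(\overline\Q/F)$ in $\Gal(L/\Q)$ is normal and contains $\iota$. It therefore contains $\sigma\iota\sigma^{-1}\iota=\sigma^2$ for every $\sigma\in\Gal(L/K)$.
\end{proof}

We also use Deuring's theorems \cite[Chapter 13, \S4]{Lang}. A curve with complex multiplication by the order of discriminant $D$ in $K$ has ordinary reduction at $p$ if and only if $p$ splits in $K$, and then the endomorphism algebra of the reduction is $K$. If $(\frac Dp)=1$, then reduction preserves the endomorphism ring and is injective on isomorphism classes of such curves.

\subsection{Derivatives modulo $p$}
In this subsection $f$ is a newform of level $N$ and weight $k$, and $p\nmid6N$ is prime. The operator $\theta:=q\frac d{dq}$ acts on modular forms on $\Gamma_0(N)$ over $\overline\F_p$ and raises the weight by $p+1$. Two nonzero forms with the same $q$-expansion differ by a power of the Hasse invariant, so they have the same ordinary zeros. The \emph{filtration} $w(g)$ is the least weight of a form with the same $q$-expansion as $g$.

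\begin{lemma}\label{lem:Katz}
Let $\z$ be a CM point such that $p$ splits in $\Q(\z)$, and let $P\in X_0(N)(\overline\Q)$ be its image. If $c_{f,\z}(m)=0$, then $\theta^m\wt f$ vanishes at the reduction of $P^\sigma$ for every $\sigma\in\Gal(\overline\Q/K_f)$.
\end{lemma}

\begin{proof}
The coefficient $c_{f,\z}(m)$ is a nonzero multiple of the $m$-th Maass--Shimura derivative of $f$ at $\z$ \cite[Proposition 17]{Zagier}. We use the following result of Katz \cite[Theorems 2.4.5 and 2.6.7]{Katz} (see also \cite[Proposition 1.12]{BDP}). At a CM elliptic curve with a differential over $\overline\Q$, this derivative is given by an algebraic formula involving only the Gauss--Manin connection and the splitting of de Rham cohomology induced by complex multiplication. If the curve is ordinary at $p$, then the same formula gives the value of the $p$-adic modular form $\theta^mf$. The first assertion shows that the derivative vanishes at every $P^\sigma$. The second then gives the claim on reducing.
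\end{proof}

\begin{lemma}\label{lem:filtration}
For every $m\ge0$ we have $\theta^m\wt f\ne0$ and $w(\theta^m\wt f)\le3p^2$.
\end{lemma}

\begin{proof}
The first claim holds since $a_f(1)=1$. Let $S_w$ be the space of cusp forms of weight $w$ over $\overline\F_p$, and let $S_w^{\rm ss}$ be the space of sections of weight $w$ over the supersingular points. We use three facts from \cite{SerreLetters} and \cite[Section 7]{Edixhoven}. The kernel of the restriction $S_w\to S_w^{\rm ss}$ consists of the multiples of the Hasse invariant, the restriction is surjective for $w>p+1$, and $S^{\rm ss}_w\cong S^{\rm ss}_{w+p^2-1}$. All of these maps, as well as multiplication by the Hasse invariant, commute with the Hecke operators $T_\ell$ for $\ell\ne p$, including those with $\ell\mid N$.

Dividing $\wt f$ by the largest possible power of the Hasse invariant, we see that its eigenvalues for $\ell\ne p$ occur in some $S_w^{\rm ss}$. They therefore occur in $S_{w'}$ for some $w'\equiv k\pmod{p-1}$ with $p+1<w'\le p^2+p$. Choose a normalized $g\in S_{w'}$ with these eigenvalues which is also an eigenform for $T_p$. The $n$-th coefficients of $g$ and $\wt f$ agree whenever $p\nmid n$. For $m\ge1$ we thus have $\theta^m\wt f=\theta^{m'}g$ with $1\le m'\le p-1$, and so
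\[
w\big(\theta^m\wt f\big)\le p^2+p+(p-1)(p+1)\le3p^2.
\]

For $m=0$ we use the identity $\wt f=\theta^{p-1}\wt f+\wt{a_f(p)}\,\wt f(q^p)$. If the second term vanishes, then we are done. Otherwise, since $\wt f(q^p)$ is the $p$-th power of a conjugate of $\wt f$, we have
\[
p\,w\big(\wt f\big)=w\big(\wt f(q^p)\big)\le\max\big(w\big(\wt f\big),3p^2\big),
\]
and hence $w(\wt f)\le3p$.
\end{proof}

\subsection{The primes $2$, $3$, and $5$ in level one}
Let $f$ be a normalized cuspidal eigenform for $\SL_2(\Z)$ of weight $k=12r+4u+6v$, where $u\in\{0,1,2\}$ and $v\in\{0,1\}$. Then
\begin{equation}\label{eqn:Pf}
f=\Delta^rE_4^uE_6^vP_f(j),
\end{equation}
where $P_f$ is monic of degree $r-1$ and its coefficients are integers of $K_f$.

\begin{lemma}\label{lem:small}
Let $\z$ be a CM point with $P_f(j(\z))=0$. Then neither $2$ nor $3$ splits in $K=\Q(\z)$, and if $5$ splits in $K$, then $d_K\in\{-11,-19\}$. In particular, $P_f(1728)\ne0$.
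\end{lemma}

\begin{proof}
The eigenforms of level one modulo these primes are well known (see \cite{SerreValeurs}, \cite[\S2]{SerreZeta}, and \cite{Hatada}). We have $\wt f=\Delta$ for $p=2,3$, and $\wt f=\theta^\nu\Delta$ with $0\le\nu\le3$ for $p=5$. For all three primes, $E_4=1$ and $j=1/\Delta$ in $\F_p((q))$. Hence \eqref{eqn:Pf} reduces to
\[
\wt f=\Delta E_6^v\prod_\gamma(1-\wt\gamma\Delta),
\]
where $\gamma$ runs over the roots of $P_f$. For $p=2,3$ we also have $E_6=1$. Thus every $\wt\gamma$ is the supersingular invariant $0$, and $p$ does not split in $K$.

For $p=5$ we have $E_2=E_6$ and $E_6^2=1+2\Delta$, so Ramanujan's identities become $\theta\Delta=\Delta E_6$ and $\theta E_6=\Delta$. Hence
\[
\wt f\in\{\Delta,\ \Delta E_6,\ \Delta(1-2\Delta),\ \Delta E_6(1-4\Delta)\}.
\]
Since $E_6\notin\overline\F_5(\Delta)$, it follows that $\wt\gamma\in\{0,2,4\}$. The invariant $0$ is supersingular, while $2$ and $4$ are the reductions of the singular moduli $-32768$ and $-884736$ of discriminants $-11$ and $-19$. Deuring's theorems give the claim. The last statement follows because $5$ splits in $\Q(i)$.
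\end{proof}

\section{Construction of the $2$-adic expansions}\label{sec:construction}

Let $V$ be the valuation ring of $\C_2$, and normalize the absolute value by $|2|=\frac12$.

\subsection{The Hurwitz order}
There is a unique supersingular elliptic curve $A_{\rm ss}$ over $\overline\F_2$. Its endomorphism ring is the Hurwitz order $\OO$, spanned by $\bi,\bj,\bk$, and $\frac12(1+\bi+\bj+\bk)$. We write $\Nr$ and $\tr$ for the reduced norm and trace and set $\OO_2:=\OO\otimes\Z_2$. For $\varpi:=1+\bi$ the ideal $\varpi\OO$ is two-sided, $\OO/\varpi\OO\cong\F_4$, and $\varpi^2\OO=2\OO$.

We call $\alpha\in\OO$ \emph{primary} if $\alpha\equiv1\pmod{2\OO}$. The $24$ units of $\OO$ map onto the $12$ units of $\OO/2\OO$ with kernel $\pm1$. Hence each element of odd norm is the product $\alpha'\epsilon$ of a primary element and a unit, uniquely up to sign. The elements of norm $3$ are represented in this way by
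\[
s_0:=\bi+\bj+\bk,\quad s_1:=\bi-\bj-\bk,\quad s_2:=-\bi+\bj-\bk,\quad s_3:=-\bi-\bj+\bk.
\]
With $\xi_1:=\bj-\bk$, $\xi_2:=\bk-\bi$, and $\xi_3:=\bi-\bj$, we have, for $1\le\nu\le3$,
\begin{equation}\label{eqn:xi}
s_0^2=-3,\qquad s_0s_\nu=1+2\xi_\nu,\qquad s_\nu s_0=1-2\xi_\nu,\qquad \xi_1+\xi_2+\xi_3=0.
\end{equation}

\begin{lemma}\label{lem:primary}
If $\alpha$ is primary and $\Nr(\alpha)\equiv1\pmod4$, then $\alpha\in\Z+\varpi^3\OO$.
\end{lemma}

\begin{proof}
Write $\alpha=1+2\gamma$. Since $\Nr(\alpha)=1+2\tr(\gamma)+4\Nr(\gamma)$, the trace of $\gamma$ is even, and so $\gamma\in\Z+\Z\bi+\Z\bj+\Z\bk\subseteq\Z+\varpi\OO$.
\end{proof}

A \emph{lift} is an elliptic curve $A$ over $V$ together with an isomorphism of its special fiber with $A_{\rm ss}$. We identify isomorphic lifts. Isogenies of odd degree are \'etale. Thus for each $\alpha\in\OO$ of odd norm there is a unique lift $A\alpha$ with an isogeny $A\alpha\to A$ reducing to $\alpha$. We have $(A\alpha)\beta=A(\alpha\beta)$, and odd integers act trivially. Every curve with an isogeny of odd degree to $A$ underlies $A\alpha$ for some primary $\alpha$ whose norm is that degree. For a unit $\epsilon$, the lifts $A$ and $A\epsilon$ have the same underlying curve, and they are equal only if $\epsilon$ lifts to an automorphism. Therefore
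\begin{equation}\label{eqn:free}
A\epsilon\ne A\qquad\text{if }j(A)\notin\{0,1728\}\text{ and }\epsilon\in\OO^\times\setminus\{\pm1\}.
\end{equation}

\subsection{Canonical lifts}
For the rest of this section and in Section \ref{sec:Hecke}, let $D$ be a discriminant of odd conductor such that $2$ does not split in $K=\Q(\sqrt D)$. There are three cases:
\[
\text{(I) } D\equiv5\!\!\pmod 8,\qquad\text{(II) } D=-4n,\ n\equiv2\!\!\pmod4,\qquad\text{(III) } D=-4n,\ n\equiv1\!\!\pmod4.
\]
Fix a lift $A$ whose endomorphism ring has discriminant $D$. Then $\oo:=\End(A)\otimes\Z_2\subset\OO_2$ is the ring of integers of the field $K\otimes\Q_2$. Let $\pi$ be a uniformizer of $\oo$, and let $W\subset V$ be the ring of integers of the completed maximal unramified extension of this field.

The formal group of $A$ is the canonical lifting attached to $\oo\subset\OO_2$, so $A$ is defined over $W$. A theorem of Gross \cite[Proposition 3.3]{Gross} (see also \cite{Wewers}), together with the Serre--Tate theorem, gives
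\begin{equation}\label{eqn:Gross}
\End(A\bmod\pi^m)=\OO\cap\left(\oo+\pi^{m-1}\OO_2\right)\qquad(m\ge1).
\end{equation}
In particular,
\[
\RR:=\End(A\bmod4)=\begin{cases}\OO\cap(\oo+2\OO_2)&\text{in case (I)},\\ \OO\cap(\oo+\varpi^3\OO_2)&\text{in cases (II) and (III)}.\end{cases}
\]
By Lemma \ref{lem:primary}, $\RR$ contains every primary element of norm $\equiv1\pmod4$, and in particular every product $s_\nu s_{\nu'}$. Note also that an element of $\OO$ lies in $\RR$ as soon as an odd multiple of it does.

\begin{lemma}\label{lem:units}
In case {\rm(I)}, $\RR$ contains $s_0$ and a unit of order $3$. In case {\rm(II)}, $\RR$ contains an element $s_0\epsilon$ of even trace with $\epsilon\in\OO^\times$. In case {\rm(III)}, $\RR$ contains one of $\bi,\bj,\bk$.
\end{lemma}

\begin{proof}
Let $\alpha\in\End(A)\subset\RR$ be $\frac12(1+\sqrt D)$, $1+\sqrt{-n}$, and $\sqrt{-n}$, respectively. Its norm is odd. Write $\alpha=\alpha'\epsilon$ with $\alpha'$ primary and $\epsilon$ a unit, so that $\epsilon\equiv\alpha\pmod{2\OO}$ and $\Nr(\alpha)\epsilon=\overline{\alpha'}\alpha$.

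In case (I) all primary elements lie in $\RR$, so $s_0,\epsilon\in\RR$. The trace of $\epsilon$ is odd, and hence one of $\pm\epsilon$ has order $3$. In case (II) we have $\Nr(\alpha')\equiv3\pmod4$. Thus $s_0\overline{\alpha'}\in\RR$ and $s_0\epsilon\in\RR$, and the trace is even because $s_0\epsilon\equiv\alpha\pmod{2\OO}$. In case (III) we have $\Nr(\alpha')\equiv1\pmod 4$, so $\epsilon\in\RR$. The trace of $\epsilon$ is even, and $\epsilon\ne\pm1$ because $\Nr(\alpha-1)\equiv2\pmod4$. Hence $\pm\epsilon\in\{\bi,\bj,\bk\}$.
\end{proof}

\subsection{The expansion of a modular form}
Choose a basis $\omega,\eta$ of $H:=H^1_{\rm dR}(A/W)$ such that $\omega$ generates the Hodge line. The ideal $4W$ has divided powers, so $H$ depends functorially on $A\bmod4$. Each $\alpha\in\RR$ thus acts on $H$, and it preserves the Hodge line modulo $4$:
\begin{equation}\label{eqn:matrix}
\alpha^*\omega=a\omega+4t\eta,\qquad\alpha^*\eta=b\omega+d\eta\qquad(a,b,t,d\in W).
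\end{equation}
The entries are additive in $\alpha$, and $a+d=\tr(\alpha)$ and $ad-4bt=\Nr(\alpha)$.

We use the theorem of Grothendieck and Messing \cite[Chapter V, Theorem 1.10]{Messing}. It states that deformations of an elliptic curve along a thickening with nilpotent divided powers correspond to liftings of the Hodge line in its crystalline cohomology, and that a homomorphism deforms if and only if it respects these lines. By passing to the limit, it applies to $2$-adically complete rings and ideals with topologically nilpotent divided powers. Applying it to $W/4\pi\to W/4$ and using \eqref{eqn:Gross}, we find
\begin{equation}\label{eqn:t}
\wt t=0\quad\Longleftrightarrow\quad\alpha\in\oo+4\OO_2.
\end{equation}

Next let $W'\subset V$ be the ring of integers of a finite extension containing $\sqrt2$, and let $W'\langle y\rangle$ be the ring of power series over $W'$ whose coefficients tend to zero. The ideal generated by $2\sqrt2$ has topologically nilpotent divided powers. Hence there is an elliptic curve over $W'\langle y\rangle$ which is congruent to $A$ modulo $2\sqrt2$ and whose Hodge line is generated by $\omega+2\sqrt2y\eta$. Substituting $y=\sqrt2x$, we obtain the deformation $A_x$ of $A\bmod4$ with the nowhere vanishing differential
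\[
\omega_x:=\omega+4x\eta.
\]
Every $x\in V$ gives a lift $A_x$, and $A_0=A$. If $\alpha\in\RR$ has odd norm, then $a$ and $d$ are units, and \eqref{eqn:matrix} shows that
\begin{equation}\label{eqn:Moebius}
\alpha^*\omega_x=(4bx+a)\,\omega_{x\cdot\alpha}\quad\text{and hence}\quad A_x\alpha=A_{x\cdot\alpha},\qquad\text{where }x\cdot\alpha:=\frac{dx+t}{4bx+a}.
\end{equation}

Now let $f$ be a normalized cuspidal eigenform for $\SL_2(\Z)$ of weight $k$. We regard it as a function of elliptic curves with a differential, homogeneous of degree $-k$ in the differential, and define its \emph{$2$-adic expansion around $A$} by
\[
\phi(x):=f(A_x,\omega_x).
\]
The values of $E_4$ and $E_6$ lie in $W'\langle y\rangle$, so the coefficient of $x^m$ in $\phi$ is $O(2^{-m/2})$. Moreover $\phi\ne0$. Indeed, by \eqref{eqn:Moebius} the curves $A_x$ include all curves with an isogeny to $A$ of degree $\equiv1\pmod4$, and these have infinitely many $j$-invariants.

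For $\alpha\in\RR$ of odd norm we define an operator on power series converging on $V$ by
\[
([\alpha]\psi)(x):=\Nr(\alpha)^{k/2}(4bx+a)^{-k}\psi(x\cdot\alpha).
\]
Then $[\alpha\beta]=[\alpha][\beta]$, and odd integers act trivially. By \eqref{eqn:Moebius},
\begin{equation}\label{eqn:bracket}
([\alpha]\phi)(x)=\Nr(\alpha)^{k/2}f(A_x\alpha,\alpha^*\omega_x).
\end{equation}

\section{The Hecke operator $T_3$ as a differential operator}\label{sec:Hecke}

\subsection{The eigenvalue equation}
Set $\lambda:=3^{1-k/2}a_f(3)$ and
\[
\Sigma_+:=\sum_{\nu=0}^3[s_0s_\nu]=1+\sum_{\nu=1}^3[1+2\xi_\nu],\qquad
\Sigma_-:=\sum_{\nu=0}^3[s_\nu s_0]=1+\sum_{\nu=1}^3[1-2\xi_\nu].
\]
In cases (I) and (II), Lemma \ref{lem:units} provides an element $\beta=s_0\epsilon\in\RR$ of even trace, with $\epsilon=1$ in case (I).

\begin{lemma}\label{lem:eigen}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
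\item We have $(\Sigma_+\phi)(x)=3a_f(3)f(A_xs_0,s_0^*\omega_x)$.
\item We have $\Sigma_-\Sigma_+\phi=\lambda^2\phi$.
\item In cases {\rm(I)} and {\rm(II)} we have $\Sigma_-[\beta]\phi=\lambda\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any lift $B$ and any unit $\epsilon$, the maps $Bs_\nu\epsilon\to B$ are the four isogenies of degree $3$ into $B$. Hence, for a differential $\omega_B\neq 0$ on $B$,
\[
a_f(3)f(B,\omega_B)=3^{k-1}\sum_{\nu=0}^3f\big(Bs_\nu\epsilon,(s_\nu\epsilon)^*\omega_B\big).
\]
We combine this with \eqref{eqn:bracket}. Taking $B=A_xs_0$ and $\epsilon=1$ gives (1). Applying the formula twice gives $\lambda^2\phi=\sum_{\nu,\nu'}[s_\nu s_{\nu'}]\phi$, which is (2) because $(s_\nu s_0)(s_0s_{\nu'})=-3s_\nu s_{\nu'}$. For (3), the identity $(s_\nu s_0)\beta=-3s_\nu\epsilon$ shows that $s_\nu\epsilon\in\RR$ and that $\Sigma_-[\beta]=\sum_\nu[s_\nu\epsilon]$. It remains to take $B=A_x$.
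\end{proof}

\subsection{A lattice of power series}
Let $\delta(m)$ be the sum of the binary digits of $m$. We define
\begin{equation}\label{eqn:em}
e_m(x):=\frac{(2x)^m}{m!},\qquad\text{noting that}\quad\left|\frac{2^m}{m!}\right|=2^{-\delta(m)},
\end{equation}
and set
\[
\LL:=\bigg\{\psi=\sum_{m\ge0}\psi_me_m:\ \psi_m\in V,\ \psi_m\to0\bigg\}.
\]
Every element of $\LL$ converges on $V$. Its reduction $\wt\psi:=\sum\wt\psi_m\wt e_m$ lies in the $\overline\F_2$-vector space $\wt\LL$ with basis $(\wt e_m)_{m\ge0}$. If $\wt\psi\neq0$, we let $\deg\wt\psi$ be the largest $m$ with $\wt\psi_m\ne0$. Since $2^{\delta(m)}\le m+1$, the coefficients of $\phi$ with respect to the $e_m$ tend to zero. From now on we rescale $\phi$ so that
\[
\phi\in\LL\qquad\text{and}\qquad\wt\phi\ne0.
\]
This only changes Lemma \ref{lem:eigen} (1) by a constant factor.

The operator $\partial:=\frac12\frac d{dx}$ sends $e_m$ to $e_{m-1}$ and $e_0$ to $0$. Thus every power series in $\partial$ with coefficients in $V$ acts on $\LL$. A nonzero element of $\overline\F_2[[\partial]]$ equals $\partial^m$ times a unit for some $m$, which we call its \emph{order}. Its kernel on $\wt\LL$ is then spanned by $\wt e_0,\dots,\wt e_{m-1}$.

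For $t,b\in V$ and $u\in V^\times$, define
\[
\mathsf S_t\psi(x):=\psi(x+t),\quad\mathsf M_u\psi(x):=u^{k/2}\psi(ux),\quad\mathsf N_b\psi(x):=(1+4bx)^{-k}\psi\Big(\frac x{1+4bx}\Big).
\]
In the notation of \eqref{eqn:matrix}, we then have
\begin{equation}\label{eqn:factor}
[\alpha]=\mathsf N_{b/a}\,\mathsf M_{\Nr(\alpha)/a^2}\,\mathsf S_{t/a}.
\end{equation}
We say that two operators are congruent modulo $c$ if their difference maps $\LL$ into $c\LL$.

\begin{lemma}\label{lem:operators}
The operators $\mathsf S_t$, $\mathsf M_u$, and $\mathsf N_b$ preserve $\LL$. There are endomorphisms $\mathsf H$ and $\mathsf F$ of $\LL$, depending only on $k$, such that the following hold.
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item We have $\mathsf S_t=\sum_{m\ge0}e_m(t)\partial^m\equiv1\pmod2$, and $\mathsf S_t\bmod 8$ only depends on $t\bmod4$.
\item If $\wt u=1$, then $\mathsf M_u$ acts trivially on $\wt\LL$. If $u\equiv1\pmod4$, then $\mathsf M_u\equiv1+(u-1)\mathsf H\pmod8$.
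\item We have $\mathsf N_b\equiv1+4b\mathsf F\pmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is Taylor's formula together with \eqref{eqn:em}.

\noindent(2) We have $\mathsf M_ue_m=u^{m+k/2}e_m$, so we may take $\mathsf He_m:=(m+\frac k2)e_m$.

\noindent(3) The binomial series gives
\[
\mathsf N_be_m=\sum_{\ell\ge0}(-2b)^\ell\,(k+m)(k+m+1)\cdots(k+m+\ell-1)\binom{m+\ell}{\ell}e_{m+\ell}.
\]
The terms with $\ell\ge2$ are divisible by $8$ and tend to zero. The term with $\ell=1$ is $4b\mathsf Fe_m$, where $\mathsf Fe_m:=-\frac12(k+m)(m+1)e_{m+1}$. This operator preserves $\LL$ because $k$ is even.
\end{proof}

\subsection{The Hecke operator modulo $8$}
The next lemma is the key step. The weight enters only through $\mathsf H$ and $\mathsf F$, and these terms cancel.

\begin{lemma}\label{lem:symbol}
There is a power series $\Lambda=1+\sum_{m\ge1}\Lambda_m\partial^m\in V[[\partial]]$, independent of $k$, such that
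\[
\Sigma_+\equiv\Sigma_-\equiv4\Lambda\pmod8.
\]
In case {\rm(I)} we have $\wt\Lambda_3\ne0$. In cases {\rm(II)} and {\rm(III)} we have $\wt\Lambda_2\ne0$ and $\wt\Lambda_3=0$.
\end{lemma}

\begin{proof}
All sums over $\nu$ run from $1$ to $3$. Let $a_\nu,b_\nu,t_\nu,-a_\nu$ be the entries \eqref{eqn:matrix} of $2\xi_\nu\in\RR$. By \eqref{eqn:xi},
\begin{equation}\label{eqn:sumzero}
\sum_\nu a_\nu=\sum_\nu b_\nu=\sum_\nu t_\nu=0.
\end{equation}
Since $-a_\nu^2-4b_\nu t_\nu=\Nr(2\xi_\nu)=8$, we have $a_\nu\in2V$.

Fix a sign and put $v_\nu:=(1\pm a_\nu)^2-1\in4V$. Then $9/(1\pm a_\nu)^2\equiv1-v_\nu\pmod8$. With $\tau_\nu:=t_\nu/(1+a_\nu)$ we also have $t_\nu/(1\pm a_\nu)\equiv\tau_\nu\pmod4$. Thus \eqref{eqn:factor} and Lemma \ref{lem:operators} give
\[
[1\pm2\xi_\nu]\equiv(1\pm4b_\nu\mathsf F)(1-v_\nu\mathsf H)\mathsf S_{\pm\tau_\nu}\equiv\mathsf S_{\pm\tau_\nu}\pm4b_\nu\mathsf F-v_\nu\mathsf H\pmod8.
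\]
By \eqref{eqn:sumzero} we have $\sum_\nu v_\nu=\sum_\nu a_\nu^2=-2(a_1a_2+a_2a_3+a_3a_1)\in8V$ and $\sum_\nu b_\nu=0$. Summing over $\nu$, we obtain
\begin{equation}\label{eqn:Sigma}
\Sigma_\pm\equiv4+\sum_{m\ge1}\frac{2^m}{m!}\,p_m\,(\pm\partial)^m\pmod8,\qquad\text{where }p_m:=\sum_\nu\tau_\nu^m.
\end{equation}

Set $\Lambda_m:=2^{m-2}p_m/m!$. If $m$ is not a power of $2$, then $\Lambda_m\in V$ by \eqref{eqn:em}. If $m=2^\ell$ with $\ell\geq0$, then $p_m\equiv(\sum_\nu t_\nu)^m=0\pmod2$, and again $\Lambda_m\in V$. All coefficients in \eqref{eqn:Sigma} are therefore divisible by $4$, so the sign does not matter modulo $8$. This proves the congruence.

Since $\tau_\nu^2\equiv t_\nu^2\pmod4$ and $\tau_\nu\equiv t_\nu\pmod2$, we obtain from \eqref{eqn:sumzero} that
\[
\Lambda_2=\frac{p_2}2\equiv t_1t_2+t_2t_3+t_3t_1\pmod2,\qquad\Lambda_3=\frac{p_3}3\equiv t_1t_2t_3\pmod2.
\]
The elements $\xi_\nu$ have norm $2$ and sum zero, so they represent the three nonzero classes of $\varpi\OO_2/2\OO_2$. We have $\oo\cap2\OO_2=2\oo$ and $\oo\cap\varpi\OO_2=\pi\oo$. By \eqref{eqn:t}, it follows that $\wt t_\nu=0$ if and only if the class of $\xi_\nu$ lies in the subgroup $\pi\oo/2\oo$. In case (I) this subgroup is trivial, so no $\wt t_\nu$ vanishes. In cases (II) and (III) it has order $2$, so exactly one $\wt t_\nu$ vanishes. The remaining claims follow.
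\end{proof}

\begin{lemma}\label{lem:degree}
We have $\mu:=\lambda/4\in V$ and $(\wt\Lambda-\wt\mu)^2\wt\phi=0$. Moreover,
\[
\deg\wt\phi\le2\text{ in case {\rm(I)}},\qquad\deg\wt\phi\le1\text{ in case {\rm(II)}},\qquad\deg\wt\phi\le3\text{ in case {\rm(III)}}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:eigen} (2) and \ref{lem:symbol}, we have $\mu^2\phi\equiv\Lambda^2\phi\pmod{2\LL}$. Since $\wt\phi\ne0$, this proves the first two claims. The order of $\wt\Lambda-\wt\mu$ is at most $3$ in case (I) and at most $2$ otherwise. This settles case (III).

In cases (I) and (II), the element $\beta$ has even trace and odd norm. Its entries \eqref{eqn:matrix} thus satisfy $\wt a+\wt d=0$ and $\wt a\wt d=1$, so $\wt a=1$. By \eqref{eqn:factor} and Lemma \ref{lem:operators}, $[\beta]$ acts trivially on $\wt\LL$. Lemma \ref{lem:eigen} (3) now gives $(\wt\Lambda-\wt\mu)\wt\phi=0$, which implies the stated bounds.
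\end{proof}

\section{Counting ordinary zeros and the proofs of Theorems \ref{thm:trans} and \ref{thm:elliptic}}\label{sec:ordinary}

We first bound the size of a genus in terms of a split prime.

\begin{lemma}\label{lem:split}
Let $f$ be a newform of level $N$, and let $\z$ be a CM point of discriminant $D<-4$ with $c_{f,\z}(m)=0$ for some $m\ge0$. If $p\nmid6N$ is a prime with $(\frac Dp)=1$, then
\[
h^+(D)\le\frac{p^2}4\,[\SL_2(\Z):\Gamma_0(N)].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:conj}, $j(\z)$ has at least $h^+(D)$ conjugates over $K_f$. By Deuring's theorems, the corresponding curves have pairwise non-isomorphic ordinary reductions whose only automorphisms are $\pm1$. Lemma \ref{lem:Katz} shows that $\theta^m\wt f$ vanishes at a point of $X_0(N)(\overline\F_p)$ above each of them. By Lemma \ref{lem:filtration}, these points are zeros of a nonzero form of weight $w\le3p^2$. The valence formula allows at most $\frac w{12}[\SL_2(\Z):\Gamma_0(N)]$ such zeros.
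\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
All implied constants are effective. We use that no Dirichlet $L$-function has a zero in $\operatorname{Re}(s)>\frac78$ \cite{OpenAI}. The explicit formula \cite[Chapter 19]{Davenport} then gives
\[
\sum_{p\le X}\Big(\frac Dp\Big)\log p\ll X^{7/8}\log^2(|D|X).
\]
On the other hand, $\sum_{p\le X}\log p\gg X$ and $\sum_{p\mid6ND}\log p\le\log(6N|D|)$. Hence there is a prime $p\nmid6N$ with $(\frac Dp)=1$ and $p\ll\log^{17}(N|D|)$.

The absence of real zeros near $s=1$ also gives $L(1,(\frac{d_K}{\cdot}))\gg1/\log|d_K|$. By the class number formula for orders, $|\Cl(D)|\gg_\varepsilon|D|^{1/2-\varepsilon}$. The number of genera is at most the number of divisors of $D$, so $h^+(D)\gg_\varepsilon|D|^{1/2-\varepsilon}$ as well. If $D<-4$ and $c_{f,\z}(m)=0$, then Lemma \ref{lem:split} yields
\[
|D|^{1/2-\varepsilon}\ll_\varepsilon N^{1+\varepsilon}\log^{34}(N|D|)
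\]
for every $\varepsilon>0$. After renaming $\varepsilon$, this gives $|D|\ll_\varepsilon N^{2+\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
The zeros of a newform of level $N$ are points of $X_0(N)(\overline\Q)$. If a zero $\z\in\H$ is algebraic, then both $\z$ and $j(\z)$ are algebraic, and so $\z$ is a CM point \cite{Schneider}. Theorem \ref{thm:elliptic} with $m=0$ bounds its discriminant effectively in terms of $N$. The CM points of bounded discriminant form finitely many $\Gamma_0(N)$-orbits.
\end{proof}

\section{Counting supersingular zeros and the proofs of Theorem \ref{thm:level1} and Corollary \ref{cor:L}}\label{sec:supersingular}

To use Lemma \ref{lem:degree}, we relate the zeros of an element of $\LL$ to the degree of its reduction.

\begin{lemma}\label{lem:zeros}
Let $0\le\ell\le3$, and suppose that $\psi\in\LL$ has zeros $x_0,\dots,x_\ell\in V$, counted with multiplicity. If $\ell=3$, suppose also that $x_0+x_1+x_2+x_3\in2V$. Then
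\begin{equation}\label{eqn:zeros}
\psi_\ell=\sum_{m>\ell}\gamma_m\psi_m\qquad\text{with}\quad|\gamma_m|\le\min\left(1,2^{\delta(\ell)-\delta(m)}\right).
\end{equation}
In particular, if $\wt\psi\ne0$, then $\deg\wt\psi>\ell$.
\end{lemma}

\begin{proof}
Set $Q:=\prod_{\nu=0}^\ell(x-x_\nu)$, and let $h_m\in V$ be the coefficient of $x^\ell$ in the remainder of $x^m$ on division by $Q$. Then $h_m=0$ for $m<\ell$ and $h_\ell=1$. The remainder of $\psi$ is zero, so
\[
\sum_{m\ge\ell}\frac{2^m}{m!}\,h_m\psi_m=0.
\]
By \eqref{eqn:em}, this is a relation of the form \eqref{eqn:zeros} with $|\gamma_m|=|h_m|2^{\delta(\ell)-\delta(m)}$. For $m>\ell$ we have $\delta(m)\geq\delta(\ell)$, unless $\ell=3$ and $m$ is a power of $2$. It remains to show that $h_m\in2V$ in that case. By hypothesis, $x^4$ is congruent modulo $(2,Q)$ to a linear combination of $1$, $x$, and $x^2$. Since squaring is additive modulo $2$, the same is true of $x^8,x^{16},\dots$ by induction. This proves \eqref{eqn:zeros}.

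It follows from \eqref{eqn:zeros} that $\deg\wt\psi\ne\ell$. Applying this also to $x_0,\dots,x_{\ell'}$ for each $\ell'<\ell$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level1}]
(1) By \eqref{eqn:Pf}, we must show that $P_f(1728)\ne0$ and $P_f(0)\ne0$. The former is part of Lemma \ref{lem:small}. For the latter, expand $f$ around a lift $A$ with $j(A)=0$. This is case (I). If $P_f(0)=0$, then $E_4^3$ divides $f$, and $\phi$ has a zero of order at least $3$ at $x=0$. Lemma \ref{lem:zeros} then gives $\deg\wt\phi>2$, contradicting Lemma \ref{lem:degree}.

\smallskip
\noindent(2) If $D\equiv1\pmod8$, then the claim follows from Lemma \ref{lem:small}. Otherwise we are in case (I). Suppose that $f$ vanishes at a lift $A$ of discriminant $D<-3$, and expand around $A$. Let $\epsilon\in\RR$ be the unit of order $3$ from Lemma \ref{lem:units}. By \eqref{eqn:free} and \eqref{eqn:Moebius}, the points $0$, $0\cdot\epsilon$, and $0\cdot\epsilon^2$ are three distinct zeros of $\phi$. This gives the same contradiction.

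\smallskip
\noindent(3) By (2) we may assume that $d_K$ is even. Suppose that $f$ vanishes at two non-isomorphic curves $A$ and $A'$, with $j$-invariants different from $0$ and $1728$, whose endomorphism rings are orders of odd conductor in $K$. Each of them has an isogeny of odd degree to a curve whose endomorphism ring is the maximal order, and every ideal class contains an ideal of odd norm. So $A$ and $A'$ are related by an isogeny of odd degree. We may therefore regard $A$ as a lift and assume that $A'=A\alpha$ with $\alpha$ primary. We expand $f$ around $A$, so that $\phi(0)=0$.

First consider case (II), and let $\beta=s_0\epsilon\in\RR$ be as in Lemma \ref{lem:units}. If $\Nr(\alpha)\equiv1\pmod4$, then $\alpha\in\RR$. Otherwise $\alpha s_0\in\RR$, and the identity $(\alpha s_0)\beta=-3\alpha\epsilon$ shows that $\alpha\epsilon\in\RR$. In either event, the curve $A'$ underlies $A_x$ for some $x\in V\setminus\{0\}$. Hence $\phi$ has two zeros and $\deg\wt\phi>1$, which contradicts Lemma \ref{lem:degree}.

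Next consider case (III), and let $\epsilon\in\RR\cap\{\bi,\bj,\bk\}$. Suppose that $\Nr(\alpha)\equiv1\pmod4$, so that $\alpha\in\RR$. By \eqref{eqn:free} and \eqref{eqn:Moebius}, the points $0$, $0\cdot\epsilon$, $0\cdot\alpha$, and $0\cdot\alpha\epsilon$ are four distinct zeros of $\phi$. The entries \eqref{eqn:matrix} of $\epsilon$ satisfy $d=-a$, and so
\[
x+x\cdot\epsilon\equiv\frac ta\pmod4\qquad\text{for all }x\in V.
\]
The sum of the four zeros thus lies in $2V$. Lemma \ref{lem:zeros} gives $\deg\wt\phi>3$, again contradicting Lemma \ref{lem:degree}.

It remains to treat case (III) with $\Nr(\alpha)\equiv3\pmod4$. We have $\epsilon s_0=s_\nu\epsilon$ for some $\nu$, so both $\alpha s_0$ and $\alpha\epsilon s_0=(\alpha s_\nu)\epsilon$ lie in $\RR$. The points $x_1:=0\cdot(\alpha s_0)$ and $x_2:=0\cdot(\alpha\epsilon s_0)$ satisfy
\[
A_{x_1}s_0=A',\qquad A_{x_2}s_0=A'\epsilon.
\]
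They are distinct by \eqref{eqn:free}, and by Lemma \ref{lem:eigen} (1) they are zeros of $\psi:=\frac14\Sigma_+\phi$. By Lemma \ref{lem:symbol}, we have $\psi\in\LL$ and $\wt\psi=\wt\Lambda\wt\phi$.

The function $\phi$ also has two distinct zeros, namely $0$ and $0\cdot\epsilon$, so $2\le\deg\wt\phi\le3$. Since $(\wt\Lambda-\wt\mu)^2\wt\phi=0$, the order of $\wt\Lambda-\wt\mu$ is at least $2$, and hence $\wt\Lambda_1=0$. As $\wt\Lambda_3=0$ as well, we obtain
\begin{equation}\label{eqn:psi}
\wt\psi=\wt\phi+\wt\Lambda_2\left(\wt\phi_2\,\wt e_0+\wt\phi_3\,\wt e_1\right),\qquad\text{where }\wt\Lambda_2\ne0.
\end{equation}
We now apply \eqref{eqn:zeros} to both $\phi$ and $\psi$. For $\ell=0$ all $\gamma_m$ lie in $2V$, so $\wt\phi_0=\wt\psi_0=0$. By \eqref{eqn:psi}, this forces $\wt\phi_2=\wt\psi_2=0$. For $\ell=1$ we have $\gamma_3\in2V$, so it follows that $\wt\phi_1=\wt\psi_1=0$. By \eqref{eqn:psi} again, $\wt\phi_3=0$. Thus $\wt\phi=0$, a contradiction.

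This proves that there is at most one zero $\z$ of the kind described in (3). Every conjugate of $j(\z)$ over $K_f$ is a root of $P_f$ and a singular modulus of the same discriminant, so $j(\z)\in K_f$. Lemma \ref{lem:conj} then gives $h^+(D)=1$. Since $D$ is even, this means that $D=-4n$ with $n$ idoneal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
We may assume that $f$ is normalized. We first claim that $f$ is nonzero at some CM point of discriminant $d_K$. For $d_K\in\{-3,-4\}$ this follows from Theorem \ref{thm:level1} (1) and the hypothesis on $k$. For the other odd $d_K$ it is Theorem \ref{thm:level1} (2). For $d_K=-8$ it follows from Lemma \ref{lem:small}, since $3$ splits in $\Q(\sqrt{-2})$. Every remaining $d_K$ has at least two distinct prime factors. The class number is then even by genus theory, and Theorem \ref{thm:level1} (3) gives the claim.

Now regard $f$ as a function of lattices, homogeneous of degree $-k$. For a character $\chi$ as in the statement, set
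\[
\mathcal P(\chi):=\sum_{[\mathfrak a]\in\Cl(d_K)}\chi(\mathfrak a)\,\mathrm N(\mathfrak a)^{k/2}f(\mathfrak a).
\]
Each summand depends only on the class of $\mathfrak a$, and by the claim not all summands vanish. The characters $\chi$ are permuted simply transitively by the characters of $\Cl(d_K)$. Fourier inversion therefore shows that $\mathcal P(\chi)\ne0$ for some $\chi$. The sum $\mathcal P(\chi)$ is a nonzero multiple of the period against $\chi$, over the torus $K^\times$, of a vector in the automorphic representation generated by $f$. By Waldspurger's theorem \cite[Th\'eor\`eme 2]{Waldspurger}, such a period can be nonzero only if $L(\frac12,f\times\chi)\ne0$.
\end{proof}

\end{document}
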